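\documentclass[aps,12pt,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Disc}{{\rm Disc}}
\newcommand{\FP}{{\rm FP}}
\newcommand{\bq}{{\bf q}}
\newcommand{\hq}{\hat{\bf q}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bk}{\boldsymbol{\kappa}}

\begin{document}

\title{Chiral kinetic theory to all orders: Transport equation, gravitational anomaly and side jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the collisionless transport equation of a Weyl fermion to all orders in $\hbar$, in arbitrary electromagnetic and gravitational backgrounds and for an arbitrary frame field. The mass-shell constraints on the Wigner function are solved in terms of one unconstrained function on the light cone, and the remaining equations of motion are shown to be equivalent to a single kinetic equation for this function. We construct the filled-band and global equilibrium solutions at every order. We then show that the kinetic theory contains the complete covariant anomaly. The divergence of its current consists of the ${\bf E}\cdot{\bf B}$ term, from order $\hbar$, and the gravitational Pontryagin term, from order $\hbar^3$, with no other contribution at any order. Finally, we obtain the finite side-jump transformation to all orders, and show that the on-shell effective theory describes the same kinetic theory in different variables.
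\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend the covariant chiral kinetic theory (CKT) of Carignano, Manuel and Torres-Rincon \cite{CMT} to all orders in $\hbar$ and to curved spacetime. We use the extension to obtain the gravitational part of the chiral anomaly from a transport equation.

CKT was first formulated at order $\hbar$, where the Berry curvature accounts for the electromagnetic anomaly \cite{SonYam,StephYin,CPWW}. Its distribution function depends on a frame, and changes by a side jump when the frame is changed \cite{CSSYY,CSS,HPY}. In Ref.~\cite{CMT} the transport equation was derived from the on-shell effective field theory (OSEFT), through second order in the inverse energy and without gradients of the fields. The infinitesimal side jump was traced there to reparametrization invariance. The equation differed from earlier ones, and Lin and Shukla \cite{LinShukla} showed that, at that order, the difference comes from the choice of variables.

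Beyond first order, Gao, Liang, Wang and Wang \cite{GLWW} proved that in flat spacetime, with a constant frame, the Wigner function is determined at every order by its time component. That component lives in an eight-dimensional phase space and must obey both an evolution equation and a mass-shell constraint, which they solved through $\hbar^2$. Second-order theories now exist for electromagnetic backgrounds \cite{Mameda} and, following the first-order work of Ref.~\cite{LGMH}, for gravitational ones \cite{HHM}. On-shell equations of second order have been obtained for uniform fields \cite{YMG} and for static electric fields \cite{MamYam}. Equilibrium solutions are known through second order \cite{YGLW,HHM,Mameda}, and exactly for free fields in flat spacetime \cite{PBB}.

The gravitational anomaly is of third order in this counting, so it lies beyond all of the second-order theories. Its value is well known from field theory \cite{Kimura,AGW}, also in Lorentzian signature \cite{Zahn,BS}. It has been attached to Fermi surfaces through a gauged Wess-Zumino-Witten term \cite{BKZ}, and exhibited as spectral flow in special geometries \cite{SHK}. To our knowledge, no transport equation has been shown to contain it.

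We first solve the constraints at every order, with both backgrounds present, and reduce the Wigner equations to one on-shell kinetic equation whose initial data are arbitrary, Eq.~(\ref{kinetic}). We then compute the divergence of the resulting current to all orders, Eq.~(\ref{anomaly}). The same construction gives the finite side jump and the equivalence with the OSEFT, Eq.~(\ref{jump}).

Several ingredients come from earlier work. Separating the sum and the difference of the two equations of motion is standard \cite{VGE,CMT,GLWW}, as is the use of energy moments \cite{ZH}. That an isolated band decouples to all orders is known in Hamiltonian form from adiabatic perturbation theory \cite{PST}. At first order the anomaly has been related to a monopole in Euclidean momentum space \cite{CPWW} and to the Dirac sea \cite{GLW}, and extracting it from a massless limit goes back to Ref.~\cite{DZ}. We use a known heat-kernel coefficient to evaluate our last momentum integral.

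The Wigner function is introduced in Sec.~\ref{Wigner}, and the transport equation is derived in Sec.~\ref{Derivation}. Section \ref{Filled} gives the filled-band and equilibrium solutions. The anomaly is treated in Sec.~\ref{Anomaly} and the side jumps in Sec.~\ref{Jumps}. Section \ref{Discussion} discusses the scope of the results. Appendix \ref{AppA} derives the properties of the Wigner transform that we need, and Appendix \ref{AppB} works out the equation in flat spacetime.

The signature is $(+,-,-,-)$, $\varepsilon^{0123}=-1$, and $a,b,\dots$ are tetrad indices. We write $p=|\bq|$ and $\hq=\bq/p$. Backgrounds are smooth and torsion free. All equations for Wigner functions are identities between formal power series in $\hbar$.

\section{Wigner function in an arbitrary background}
\label{Wigner}

For a two-component field $\psi$ of chirality $\chi=\pm1$ and charge $e$, let
\be
D=i\hbar\,\sigma^a\nabla_a \ ,\qquad \bar D=i\hbar\,\bar\sigma^a\nabla_a \ ,\qquad
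\sigma^a=(1,\chi\boldsymbol\sigma)\ ,\quad \bar\sigma^a=(1,-\chi\boldsymbol\sigma)\ ,
\ee
where $\nabla_a$ contains the spin connection and $ieA_a/\hbar$. The operator $D$ maps $\psi$ to a spinor of the opposite type, and $\bar D$ maps back. We regard $S_{\alpha\beta}(x_1,x_2)=\langle\psi^\dagger_\beta(x_2)\psi_\alpha(x_1)\rangle$ as the kernel of an operator. The Weyl equation then gives $DS=SD=0$.

Write $x_{1,2}=\exp_x(\pm y/2)$. Let $\hat S(x,y)$ be the kernel obtained by parallel transporting both ends to $x$ along the geodesic, Wilson lines included. The covariant Wigner function \cite{Fonarev,LGMH} and its vector components are defined by
\be
\hat S(x,y)=\int\frac{d^4q}{(2\pi\hbar)^3}\,e^{-iq\cdot y/\hbar}\,W(x,q)\ ,\qquad J^a=\tr(\sigma^aW)\ .
\ee

Let ${\cal O}$ be a differential operator built from $i\hbar\nabla_a$ and smooth fields. We denote the transforms of ${\cal O}S$ and $S{\cal O}$ by ${\cal O}\star W$ and $W\star{\cal O}$. The equations to be solved are
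\be
\label{eom}
D\star W=0\ ,\qquad W\star D=0\ .
\ee
We need four properties of these operations, derived in Appendix \ref{AppA}.

(a) Left and right multiplications are associative and commute with each other. Also, ${\cal O}\star1=1\star{\cal O}$.

(b) Each of them is a power series in $\hbar$. Its coefficients are differential operators of finite order, polynomial in $q$. The leading term is matrix multiplication by ${\cal O}$ with $i\hbar\nabla_a$ replaced by $q_a$. In particular, up to $O(\hbar^2)$,
\be
\label{first}
D\star W=\sigma^a\Big(q_a+\frac{i\hbar}{2}\Delta_a\Big)W\ ,\qquad
W\star D=\Big(q_a-\frac{i\hbar}{2}\Delta_a\Big)W\sigma^a\ .
\ee
Here $\Delta_a={\cal D}_a-eF_{ab}\,\pa/\pa q_b$, and ${\cal D}_a$ is the covariant derivative taken with $q$ parallel transported.

(c) For $D$ and $\bar D$ the coefficients are covariant polynomials in $F_{ab}$, $R_{abcd}$ and their derivatives. Assign weight two to $F_{ab}$ and $R_{abcd}$, and weight one to each spacetime derivative. A term of weight $w$ raises the degree of homogeneity in $q$ by $1-w$. Each order in $\hbar$ contains finitely many weights.

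(d) For any $W$,
\be
\label{cont}
\tr(D\star W-W\star D)=i\hbar\Big(\nabla_aJ^a+\frac{\pa V_a}{\pa q_a}\Big)\ ,
\ee
where $\nabla_a$ acts at fixed tetrad components of $q$, and $V_a$ is a power series of differential operators applied to $W$.

\section{Derivation of the transport equation to all orders}
\label{Derivation}

Choose any future-directed unit timelike field $u^a(x)$, and a tetrad with $e_0=u$. The field $u$ may have vorticity, shear and acceleration. In this section we work at $\bq\neq0$ and $q_0>0$. Negative energies are treated in the same way, with the two projectors below interchanged.

Let $\bar u=u_a\bar\sigma^a$. It is the unit matrix in our tetrad, but it is not covariantly constant. Unlike $D$, the operator $\bar uD$ preserves the type of a spinor, so we can add and subtract the two equations of motion:
\be
M_\pm W=(\bar uD)\star W\pm W\star(D\bar u)\ .
\ee
Since $\bar u$ is invertible, Eqs.~(\ref{eom}) are equivalent to $M_+W=M_-W=0$. By property (a),
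\be
\label{commute}
M_+M_-=M_-M_+\ .
\ee
This identity is exact because $u$ is evaluated at the end points $x_{1,2}$. Evaluating it at the midpoint would spoil it for a varying frame.

\subsection{Mass-shell constraint}

Let $z=q_0-p$ and $P_\pm=(1\pm\chi\boldsymbol\sigma\cdot\hq)/2$, so that $\sigma\cdot q=zP_++(q_0+p)P_-$. Split
\be
M_+=M_0+M'\ ,\qquad M_0X=\{\sigma\cdot q,X\}\ ,\qquad M'=O(\hbar)\ .
\ee
The operator $M_0$ multiplies the block $P_+XP_+$ by $2z$, the blocks $P_\pm XP_\mp$ by $2q_0$, and the block $P_-XP_-$ by $2(q_0+p)$. Only the first factor can vanish. By induction on the order in $\hbar$, each coefficient of a solution of $M_+W=0$ is therefore annihilated by a power of $z$. It is then a finite sum
\be
\label{class}
X=\sum_k X_k(x,\bq)\,\delta^{(k)}(z)\ .
\ee
We consider smooth matrices $X_k$. The class (\ref{class}) is preserved by $M_\pm$.

On this class define
\be
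\langle X\rangle=\int dq_0\,\tr X\ ,\qquad \iota N=N(x,\bq)\,P_+\delta(z)\ .
\ee
Then $\langle\iota N\rangle=N$. Because $P_+$ has rank one, the kernel of $M_0$ consists exactly of the distributions $\iota N$. Next define
\be
Q_0X=\frac12z^{-1}P_+XP_++\frac{P_+XP_-+P_-XP_+}{2q_0}+\frac{P_-XP_-}{2(q_0+p)}\ ,\qquad
QX=Q_0X-\iota\langle Q_0X\rangle\ ,
\ee
where $z^{-1}\delta^{(k)}(z)\equiv-\delta^{(k+1)}(z)/(k+1)$. From $z\delta^{(k+1)}=-(k+1)\delta^{(k)}$ we get $M_0QX=X$, and by construction $\langle QX\rangle=0$.

For any $W$, the combination $Y=W+QM'W$ thus satisfies $M_0Y=M_+W$ and $\langle Y\rangle=\langle W\rangle$. Hence the two conditions $M_+W=0$ and $\langle W\rangle=N$ hold if and only if $Y=\iota N$. As $QM'=O(\hbar)$, this equation has the unique solution
\be
\label{lift}
W[N]=\sum_{k=0}^\infty(-QM')^k\,\iota N\ .
\ee
This is the general solution of the constraint. The function $N(x,\bq)$ is the phase-space density seen by the observer $u$, and it is so far arbitrary. Each order of Eq.~(\ref{lift}) requires only finitely many differentiations.

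\subsection{Transport equation}

It remains to impose $M_-W[N]=0$. This is a matrix equation with many derivatives of $\delta(z)$, and it might seem to overdetermine $N$. However, Eq.~(\ref{commute}) shows that $M_-W[N]$ is itself annihilated by $M_+$. By the uniqueness just proved, it is fixed by its own moment:
\be
\label{intertwine}
M_-W[N]=i\hbar\,W[{\cal K}N]\ ,\qquad {\cal K}N\equiv\frac{1}{i\hbar}\big\langle M_-W[N]\big\rangle\ .
\ee
We arrive at our first result. {\it The map $N\mapsto W[N]$ is a bijection from the solutions of}
\be
\label{kinetic}
{\cal K}N=\frac1{i\hbar}\sum_{k=0}^\infty\big\langle M_-(-QM')^k\,\iota N\big\rangle=0
\ee
{\it onto the solutions of the Wigner equations (\ref{eom}) of the form (\ref{class}), to all orders in $\hbar$.}

To see the structure of ${\cal K}$, note that $\bar u(x_{1,2})$ transported to $x$ is $1+O(y)$. Therefore $\tr M_-W$ differs from Eq.~(\ref{cont}) by total $q$ derivatives of order $\hbar$ or higher, which are linear in $D\star W$ and $W\star D$. It follows that ${\cal K}=\sum_{n\geq0}\hbar^n{\cal K}_n$, and that Eq.~(\ref{kinetic}) is a continuity equation in $(x,\bq)$.

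At leading order the extra terms vanish, since $(\sigma\cdot q)\,\iota N=\iota N\,(\sigma\cdot q)=0$. Using $J^a=2q^aN\delta(q^2)$ and $\Delta_a[q^a\delta(q^2)]=0$, we find the Einstein-Vlasov operator ${\cal K}_0=v^a\Delta_a$, with $v^a=(1,\hq)$. For $N=\sum_n\hbar^nN_n$, Eq.~(\ref{kinetic}) becomes
\be
\label{hierarchy}
v^a\Delta_aN_n=-\sum_{k=1}^n{\cal K}_kN_{n-k}\ .
\ee
These are ordinary differential equations along the classical trajectories. Any smooth data for $N$ on a spacelike surface determine a unique solution along the trajectories that leave it. No integrability condition arises at any order, and the support of $N$ moves with the classical flow.

As a check, take flat spacetime and constant $u$. Through order $\hbar$, Appendix \ref{AppB} gives
\be
\label{berry}
\pa_tN+\nabla_x\cdot(\dot{\bf x}N)+\nabla_q\cdot(\dot\bq N)=0\ ,
\ee
\be
\label{flow}
\dot{\bf x}=\hq\,(1+\hbar e{\bf B}\cdot\bO)+\hbar e{\bf E}\times\bO\ ,\qquad
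\dot\bq=e{\bf E}+e\dot{\bf x}\times{\bf B}-\nabla_xE_q\ ,
\ee
with $\bO=\chi\hq/2p^2$ and $E_q=p(1-\hbar e{\bf B}\cdot\bO)$. This is the Berry-curvature equation of Ref.~\cite{SonYam}. The same Appendix gives the second order for fields with arbitrary dependence on space and time, and sums the whole series for free fermions.

\section{Filled bands and thermal equilibrium}
\label{Filled}

To speak of occupation numbers we need the solution that describes a filled band. We construct it with an auxiliary parameter $m$, which will later serve as an infrared regulator. Define ${\cal G}_m$ and $\bar{\cal G}_m$ by
\be
\label{resolvent}
(D\bar D-m^2)\star{\cal G}_m=1\ ,\qquad(\bar DD-m^2)\star\bar{\cal G}_m=1\ .
\ee
Both operators begin with multiplication by the scalar $q^2-m^2$. They are therefore invertible on series whose coefficients are rational in $q$. By iteration, each order of ${\cal G}_m$ and $\bar{\cal G}_m$ is a finite sum of terms $b_k(x,q)/(q^2-m^2)^{k+1}$, with $b_k$ polynomial in $q$ and independent of $m$.

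The series $G_m=\bar D\star{\cal G}_m$ obeys
\be
\label{Gm}
D\star G_m=1+m^2{\cal G}_m\ ,\qquad G_m\star D=1+m^2\bar{\cal G}_m\ .
\ee
The first equation is immediate. For the second, apply $(\bar DD-m^2)\star$ to both sides. By property (a) each side gives $\bar DD\star1$, so the two are equal.

Let $\Disc_\pm$ denote the replacement
\be
\frac1{(q^2-m^2)^{k+1}}\ \longrightarrow\ \pm\,\theta(\pm q_0)\,\frac{(-1)^k}{k!}\,\delta^{(k)}(q^2-m^2)\ .
\ee
This is $i/2\pi$ times the jump across the positive or negative real $q_0$ axis. It commutes with the operators of Sec.~\ref{Wigner} and annihilates polynomials. Its $q_0$ integral is the residue at $q_0=\pm\omega$, where $\omega=\sqrt{p^2+m^2}$. We set
\be
\rho^m_\pm=\Disc_\pm G_m\ ,\qquad\rho_\pm=\rho_\pm^{m=0}\quad(q\neq0)\ .
\ee
By Eq.~(\ref{Gm}), $\rho_\pm$ solve Eqs.~(\ref{eom}) for $q\ne0$. They are local in the background and involve no frame.

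The boundary values $G_0(q_0\pm i0)$ are the expansions of the retarded and advanced Green functions. Hence $\rho_++\rho_-$ is the Wigner function of $\{\psi,\psi^\dagger\}$, and $\rho_\pm$ describe the two bands completely filled. The density of states is $\langle\rho_+\rangle$, the distribution function is $f=N/\langle\rho_+\rangle$, and constant $f$ solves Eq.~(\ref{kinetic}) to all orders. In flat spacetime Eq.~(\ref{first}) gives
\be
\label{dos}
\tr G_0=\frac{2q_0}{q^2}-\frac{2\hbar e\chi\,\bq\cdot{\bf B}}{(q^2)^2}+O(\hbar^2)\ ,\qquad
\langle\rho_+\rangle=1+\hbar e{\bf B}\cdot\bO+O(\hbar^2)\ ,
\ee
which is the familiar phase-space measure. From now on $W$ denotes the Wigner function with the Dirac sea $\rho_-$ subtracted.

Suppose now that the background has a future-directed timelike Killing field $\beta^a$, and a function $\alpha$ with $\nabla_b\alpha=e\beta^aF_{ab}$. Let ${\cal B}=i\hbar{\cal L}_\beta-\alpha$, where ${\cal L}_\beta$ is the spinor Lie derivative formed with $\nabla_a$. In a stationary gauge $\alpha+e\beta\cdot A$ is constant. Thus ${\cal B}$ generates the symmetry up to a constant, and it commutes with $D$.

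The operator ${\cal B}\star$ begins with multiplication by the scalar $\beta\cdot q-\alpha$. Expanding its resolvent and using Cauchy's formula, we find for every polynomial $h$
\be
\label{calculus}
h({\cal B})\star{}=\sum_n\hbar^n\sum_{k\leq k_n}h^{(k)}(\beta\cdot q-\alpha)\,C_{nk}\ ,
\ee
where the differential operators $C_{nk}$ do not depend on $h$. We use this formula to define $h({\cal B})\star$ for smooth $h$. At a given order and point, its commutators with $D\star$ and $\star D$ are linear in finitely many derivatives of $h$. They vanish for all polynomials, and so for all smooth $h$. Consequently
\be
\label{equil}
W_{\rm eq}=h({\cal B})\star(\rho_++\rho_-)-\rho_-\ ,\qquad h(s)=\frac1{e^s+1}\ ,
\ee
solves Eqs.~(\ref{eom}) to all orders. It is the global equilibrium solution, since Eq.~(\ref{equil}) is the Kubo-Martin-Schwinger relation between $\langle\psi^\dagger\psi\rangle$ and the anticommutator.

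\section{Current and anomaly equation}
\label{Anomaly}

\subsection{Definition of the current}

Higher orders are increasingly singular at the node $q=0$, so the integral of $J^a$ over momentum needs a definition. We consider solutions that, order by order, decay rapidly at large momentum together with their derivatives. For small $q\neq0$ we assume the form
\be
\label{node}
W=W_{\rm reg}+\nu\rho_+-\tilde\nu\rho_-\ .
\ee
Here $\nu$ and $\tilde\nu$ are constants. Each order of $W_{\rm reg}$ is a finite sum of terms $c_k(x,q)\,{\rm sgn}(q_0)\,\delta^{(k)}(q^2)$, with $c_k$ smooth at $q=0$.

This covers the two usual settings. In the first, particles and antiparticles have constant occupations $\nu$ and $\tilde\nu$ at low momentum, so $W_{\rm reg}=0$. The background and the distribution at higher momenta are arbitrary. By Eq.~(\ref{hierarchy}), this property persists until a classical trajectory carries a different occupation into the low-momentum region. A Fermi sea has $\nu=1$ and $\tilde\nu=0$. The second setting is the thermal state (\ref{equil}), with $\nu=0$ and $\tilde\nu=1$. Both the Fermi sea and the thermal state have $\nu+\tilde\nu=1$, which says that the occupation is continuous across the node.

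The regular part needs no regulator. For smooth $g$,
\be
\int dq_0\,{\rm sgn}(q_0)\,\delta(q^2-m^2)\,g=\frac{g(\omega,\bq)-g(-\omega,\bq)}{2\omega}
\ee
is even in $\omega$, and hence smooth in $\omega^2$ and $\bq$. Differentiating in $m^2$ shows that $\int dq_0\,gW_{\rm reg}$ is smooth at $\bq=0$. We extend $W_{\rm reg}$ to the node by doing the $q_0$ integral first. Integrations by parts then produce no boundary terms. The distributions $D\star W_{\rm reg}$ and $W_{\rm reg}\star D$ are again of the regular form and vanish for $\bq\neq0$, so they vanish identically.

For the singular part, take a smooth cutoff $\varphi(x,q)$, equal to one near $q=0$ and with compact support in $q$ inside the region where Eq.~(\ref{node}) holds. Define
\be
\label{current}
W_m=(1-\varphi)W+\varphi\,(W_{\rm reg}+\nu\rho^m_+-\tilde\nu\rho^m_-)\ ,\qquad
j^a=\FP\int\frac{d^4q}{(2\pi\hbar)^3}\,\tr(\sigma^aW_m)\ .
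\ee
The finite part FP discards negative powers of $m$ and $\ln m$, and then sends $m\to0$.

To see that it exists, let $T_m$ be the discontinuity of a term homogeneous of degree $d$ in $(q,m)$, and let $I(m)=\int d^4q\,\varphi T_m$. Euler's relation and an integration by parts give
\be
(m\pa_m-d-4)\,I=\int d^4q\,(q\cdot\pa_q\varphi)\,T_m\ .
\ee
The right-hand side is smooth in $m^2$, because $q\cdot\pa_q\varphi$ vanishes near the node. Integrating,
\be
\label{scaling}
I(m)=m^{d+4}(c+c'\ln m)+(\text{smooth function of }m^2)\ ,
\ee
where $c'=0$ unless $d+4$ is a nonnegative even integer. The same holds for all $x$ derivatives of $I$.

By property (c), the parts of weight $w$ in $G_m$ and in ${\cal G}_m,\bar{\cal G}_m$ have $d=-1-w$ and $d=-2-w$, respectively. So $j^a$ exists at every order, and FP commutes with $\nabla_a$. A change of $\varphi$ changes $W_m$ by $O(m^2)$ away from the node, and leaves $j^a$ unchanged. The current is therefore gauge invariant, generally covariant, and independent of both $\varphi$ and $u$.

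\subsection{Divergence of the current}

We apply Eq.~(\ref{cont}) to $W_m$ and integrate over $q$. Outside the support of $\varphi$, $W_m$ solves Eqs.~(\ref{eom}). Where $\varphi$ varies it solves them up to $O(m^2)$, which has no finite part. Near the node we use Eq.~(\ref{Gm}). Thus
\be
\label{div1}
i\hbar\,\nabla_aj^a=\FP\ m^2\!\int\frac{d^4q}{(2\pi\hbar)^3}\,\varphi\,
(\nu\,\Disc_+-\tilde\nu\,\Disc_-)\,\tr({\cal G}_m-\bar{\cal G}_m)\ .
\ee
By Eq.~(\ref{scaling}), the part of weight $w$ contributes $m^{4-w}(c+c'\ln m)+O(m^2)$. Only $w=4$ has a finite part, and all other terms of the expansion drop out. Moreover $c'=0$ for $w=4$. The coefficient of $\ln m$ discarded in Eq.~(\ref{current}) is therefore a conserved current, and the unit in which $m$ is measured does not affect $\nabla_aj^a$.

The part of weight four, ${\cal G}_m^{[4]}$, has degree $-6$. Its integral against $1-\varphi$ converges and stays bounded as $m\to0$, so we may set $\varphi=1$. It also decays in $q_0$, so the contour around either pole can be opened onto the imaginary axis $q_0=iq_4$:
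\be
\label{wick}
\int\frac{d^4q}{(2\pi\hbar)^3}\,\Disc_\pm{\cal G}_m^{[4]}
=\mp\,\hbar\int\frac{dq_4\,d^3q}{(2\pi\hbar)^4}\,{\cal G}^{[4]}_m(iq_4,\bq)\ .
\ee

To evaluate this we use the following result \cite{Gilkey,Vassilevich}. On a four-dimensional Riemannian manifold, the kernel of $\exp[t(\nabla^2+U)]$ at coincident points has the expansion $(4\pi t)^{-2}\sum_kt^ka_k$. The coefficient $a_k$ is a universal polynomial of weight $2k$, and
\be
\label{a2}
a_2=\frac12U^2+\frac1{12}{\cal R}_{ab}{\cal R}^{ab}+\frac16(R+\nabla^2)U+\cdots\ ,\qquad{\cal R}_{ab}=[\nabla_a,\nabla_b]\ .
\ee
The dots are multiples of the unit matrix that depend only on the metric.

Our operator has this form,
\be
D\bar D=\hbar^2(-g^{ab}\nabla_a\nabla_b+U)\ ,\qquad U=-\tfrac12\sigma^a\bar\sigma^b{\cal R}_{ab}\ .
\ee
The iteration that solves Eq.~(\ref{resolvent}) involves only covariant contractions, and is the same in every signature. At $q_0=iq_4$ it is the Riemannian iteration, with $-g^{ab}$ playing the role of the positive metric. The momentum integral sets $y=0$. Using $(m^2-D\bar D)^{-1}=\int_0^\infty ds\,e^{-sm^2}e^{sD\bar D}$ and taking the part of weight four, Eq.~(\ref{wick}) becomes
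\be
\pm\,\hbar\int_0^\infty ds\,e^{-sm^2}\,\frac{(\hbar^2s)^2\,a_2}{(4\pi\hbar^2s)^2}=\pm\frac{\hbar\,a_2}{16\pi^2m^2}\ .
\ee
With $\bar a_2$ the corresponding coefficient of $\bar DD$, Eq.~(\ref{div1}) now reads
\be
\label{div2}
\nabla_aj^a=\frac{\nu+\tilde\nu}{16\pi^2i}\,\tr(a_2-\bar a_2)\ .
\ee

For $D\bar D$ we have ${\cal R}_{ab}=ieF_{ab}/\hbar+\frac14R_{abcd}\sigma^c\bar\sigma^d$; the sign convention for $R_{abcd}$ drops out below. Then $U=-(ie/2\hbar)\sigma^a\bar\sigma^bF_{ab}$ plus a multiple of the scalar curvature. For $\bar DD$ one interchanges $\sigma$ and $\bar\sigma$, and the scalar term is the same. Only terms quadratic in the traceless matrices survive in Eq.~(\ref{div2}).

We have $\sigma^a\bar\sigma^bF_{ab}=2i\boldsymbol\sigma\cdot({\bf B}+i\chi{\bf E})$ and $\varepsilon^{abcd}F_{ab}F_{cd}=8\,{\bf E}\cdot{\bf B}$. Hence any antisymmetric tensor satisfies
\be
\tr(\sigma^a\bar\sigma^bX_{ab})^2-\tr(\bar\sigma^a\sigma^bX_{ab})^2=-4i\chi\,\varepsilon^{abcd}X_{ab}X_{cd}\ .
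\ee
Applying this to the first two terms of Eq.~(\ref{a2}),
\be
\tr(a_2-\bar a_2)=i\chi\,\varepsilon^{abcd}\Big(\frac{e^2}{2\hbar^2}F_{ab}F_{cd}-\frac1{48}R_{efab}R^{ef}{}_{cd}\Big)\ .
\ee
This gives our second result. {\it For every solution of the transport equation that satisfies the conditions stated at Eq.~(\ref{node}), and to all orders in $\hbar$,}
\be
\label{anomaly}
\nabla_aj^a=(\nu+\tilde\nu)\,{\cal A}\ ,\qquad
{\cal A}=\chi\,\varepsilon^{abcd}\left(\frac{e^2}{32\pi^2\hbar^2}F_{ab}F_{cd}-\frac1{768\pi^2}R_{efab}R^{ef}{}_{cd}\right).
\ee
For $\nu+\tilde\nu=1$ this is the complete covariant anomaly of a Weyl fermion \cite{AGW,Landsteiner}. The measure in Eq.~(\ref{current}) carries $\hbar^{-3}$, so the two terms come from orders $\hbar$ and $\hbar^3$ of the kinetic theory.

\subsection{The anomaly as a flux in momentum space}

The result can be restated using only momenta for which the quasiparticle picture holds. Take constant occupations at low momentum, and let $\varphi$ be a function of $(q_0^2+p^2)/\Lambda^2$, with $\Lambda$ large compared with the momentum scales of the background. Split $j^a=j^a_{\rm hard}+j^a_{\rm soft}$ according to the two terms of $W_m$.

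The hard current involves no regulator $m$. By Eq.~(\ref{cont}), its divergence is the flux of the kinetic theory through the shell of momenta of order $\Lambda$. Equation (\ref{anomaly}) evaluates this flux:
\be
\nabla_aj^a_{\rm hard}=(\nu+\tilde\nu)\,{\cal A}-\nabla_aj^a_{\rm soft}\ .
\ee
At each order, $j^a_{\rm soft}$ is a local, gauge-invariant vector built from $u$, $F_{ab}$ and the curvature.

The divergence of such a vector integrates to zero on every closed spacetime, whereas neither term of ${\cal A}$ does. For the first term take a flat four-torus with fluxes. For the second take the connected sum of a K3 surface with twelve copies of $S^1\times S^3$. It has nonzero signature, and its Euler number vanishes, so it admits a Lorentzian metric with a timelike field. The two coefficients in ${\cal A}$ are thus properties of the flux. They cannot be changed by $\Lambda$, by the frame, or by adding a local covariant term to the current.

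The first coefficient can be checked directly. For uniform fields, Eqs.~(\ref{flow}) and (\ref{dos}) give the radial flux density
\be
\hq\cdot\dot\bq\,\langle\rho_+\rangle=e{\bf E}\cdot\hq+\hbar e^2({\bf E}\cdot{\bf B})\,\hq\cdot\bO+O(\hbar^2)\ .
\ee
Its integral over a sphere, divided by $(2\pi\hbar)^3$, is $\chi e^2{\bf E}\cdot{\bf B}/4\pi^2\hbar^2$. This agrees with Eq.~(\ref{anomaly}) and with Ref.~\cite{StephYin}.

Reference \cite{CMT} reports one third of this value, which is the consistent anomaly. Here that value is reached by adding the Bardeen-Zumino current \cite{BZ}
\be
-\frac{\chi e^2}{24\pi^2\hbar^2}\,\varepsilon^{abcd}A_bF_{cd}\ ,
\ee
which is not gauge invariant. By the argument above, no local gauge-invariant addition can produce the factor $1/3$.

\section{Side jumps and equivalence with the OSEFT}
\label{Jumps}

The Wigner function does not depend on the frame, but the density $N$ does. More generally, take any two vector fields $n$ and $r$. At null momenta with $n\cdot q\neq0$ and $r\cdot q>0$, define
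\be
N_{n,r}(x,q)=\frac{r\cdot q}{n\cdot q}\int d\lambda\ n\cdot J(x,q+\lambda r)\ ,
\ee
where $\lambda$ runs over a neighborhood of zero. The density of Sec.~\ref{Derivation} is $N=N_{u,u}$.

Inserting Eq.~(\ref{lift}) gives
\be
\label{jump}
N_{n,r}=T_{n,r}N\equiv\frac{r\cdot q}{n\cdot q}\sum_{k=0}^\infty\int d\lambda\ \tr\big[n\cdot\sigma\,(-QM')^k\iota N\big](x,q+\lambda r)\ .
\ee
The $\lambda$ integral only removes derivatives of a delta function, so each order of $T_{n,r}$ is a differential operator on the light cone. At leading order $J^a=2q^aN\delta(q^2)$, and the $\lambda$ integral of the delta function is $1/(2r\cdot q)$. Hence $T_{n,r}=1+O(\hbar)$, and it is invertible as a power series.

This is our third result. {\it Each function $N_{n,r}$ determines the whole Wigner function in its domain, and obeys the closed equation ${\cal K}\,T_{n,r}^{-1}N_{n,r}=0$, which is equivalent to Eq.~(\ref{kinetic}) to all orders.}

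For $n=r=u'$, Eq.~(\ref{jump}) is the finite side jump $T_{u'\leftarrow u}$ between two arbitrary frame fields. On solutions it satisfies
\be
T_{u''\leftarrow u'}\,T_{u'\leftarrow u}=T_{u''\leftarrow u}\ .
\ee
Indeed, by the uniqueness in Sec.~\ref{Derivation}, $N$ and $T_{u'\leftarrow u}N$ reconstruct the same Wigner function in their respective frames.

For free fermions and constant frames the series can be summed. For a mode $e^{-ik\cdot x}$, with $\kappa=\hbar k/2$, Appendix \ref{AppB} gives
\be
\label{freejump}
u'\cdot J=\frac{(u\cdot q)(u'\cdot q)-(u\cdot\kappa)(u'\cdot\kappa)+\kappa^2\,u\cdot u'-i\chi\,\varepsilon_{abcd}u^au'^b\kappa^cq^d}{(u\cdot q)^2-(u\cdot\kappa)^2+\kappa^2}\ u\cdot J\ .
\ee
To first order in $\kappa$ this is the side jump of Ref.~\cite{CSS},
\be
f'=f-\hbar\chi\,\frac{\varepsilon_{abcd}u^au'^bq^c\,\pa^df}{2(u\cdot q)(u'\cdot q)}+O(\hbar^2)\ .
\ee

We now turn to the OSEFT, in flat spacetime and in the notation of Ref.~\cite{CMT}. For momenta near $Ev$ its field is $\chi_v=e^{iEv\cdot x/\hbar}P_v\psi$, where $P_v=(\gamma\cdot v)(\gamma\cdot\tilde v)/4$ and $v$, $\tilde v$ are null with $v\cdot\tilde v=2$. Since $(\gamma\cdot\tilde v)P_v=\gamma\cdot\tilde v$, the projectors drop out of $\langle\bar\chi_v\,\gamma\cdot\tilde v\,\chi_v\rangle$. The Wigner function $G^\chi_{E,v}(x,k)$ of the effective theory is therefore a constant times $\tilde v\cdot J(x,Ev+k)$.

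Its energy integral is $N_{\tilde v,u}$, up to a nonvanishing factor. Equation (\ref{jump}) then relates the OSEFT distribution to $N$ by an invertible local transformation. This extends the equivalence of Ref.~\cite{LinShukla} to all orders and to inhomogeneous fields. The variable $N_{\tilde v,\tilde v}$ depends only on the direction of $\tilde v$. It is thus exactly invariant under the reparametrizations of types I and III, which respectively leave $\tilde v$ fixed and rescale it. A finite reparametrization of type II acts on it by $T_{\tilde v',\tilde v'}T^{-1}_{\tilde v,\tilde v}$.

\section{Discussion}
\label{Discussion}

We have shown that collisionless Weyl fermions are described, at every order in $\hbar$, by one on-shell density and one transport equation. This holds for any electromagnetic and gravitational background and any frame field. The reduction rests on the commutation of the constraint with the evolution operator, Eq.~(\ref{commute}). Compared with Ref.~\cite{GLWW}, it includes curvature and varying frames, and it eliminates the mass-shell constraint, so that the initial data are free. Compared with Ref.~\cite{CMT}, it removes the truncation in the inverse energy, the neglect of field gradients, and the restriction to infinitesimal side jumps.

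The main physical consequence is that the gravitational anomaly is a property of quasiparticle transport, as the electromagnetic one is. It appears at order $\hbar^3$ as a flux through a surface enclosing the node, and the surface can lie entirely at momenta where kinetic theory applies. All further corrections to the flux are divergences of local gauge-invariant currents.

The results concern the expansion in $\hbar$, and we make no claim about its convergence. Effects beyond all orders, such as pair creation near the node, are not described. For that reason the low-momentum condition (\ref{node}) is an assumption about the state. Collisions are also left out. They add self-energies to both equations of motion, and Eq.~(\ref{intertwine}) would have to be reconsidered in their presence.

\appendix

\section{Properties of the Wigner transform}
\label{AppA}

Near $y=0$ the map $(x,y)\mapsto(x_1,x_2)$ is a diffeomorphism. Displacing one end point, with the other fixed, deforms the geodesic by a Jacobi field. This moves $x$ and $y$. It also changes each parallel transporter by an integral of the curvature ${\cal R}_{ab}$ along half of the geodesic. With the vector index also transported to $x$, we obtain
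\be
\label{endpoint}
\widehat{\nabla^{(1,2)}_aS}=\pm(Y_\pm)_a{}^b\,\frac{\pa\hat S}{\pa y^b}+\frac12(Z_\pm)_a{}^b\,{\cal D}_b\hat S+H^\pm_a\hat S+\hat S\tilde H^\pm_a\ .
\ee
The Jacobi equation gives $Y_\pm,Z_\pm=1+O(y^2)$. Their Taylor coefficients of order $y^n$ are covariant polynomials of weight $n$ in the Riemann tensor and its derivatives. The matrices $H^\pm_a$ and $\tilde H^\pm_a$ are $O(y)$ and linear in ${\cal R}_{ab}$ and its derivatives. Their coefficients of order $y^n$ have weight $n+1$. The leading electromagnetic term of $H_a^\pm+\tilde H_a^\pm$ is $-ieF_{ab}y^b/2\hbar$.

Left multiplication by $i\hbar\nabla_a$ acts as $i\hbar\nabla_a^{(1)}$, and right multiplication acts as $-i\hbar\nabla_a^{(2)}$. The $\star$ operations follow by expanding in $y$ and substituting
\be
y^a\to-i\hbar\,\frac{\pa}{\pa q_a}\ ,\qquad i\hbar\,\frac{\pa}{\pa y^a}\to q_a\ .
\ee
Each power of $y$ brings a power of $\hbar$ and lowers the degree in $q$ by one. This proves (b) and (c).

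Operators acting on $x_1$ commute with those acting on $x_2$, and the substitution preserves products. The constant $1$ is proportional to the transform of the delta function $\delta(x_1,x_2)$, and composing ${\cal O}$ with the identity on either side gives ${\cal O}$. This proves (a).

For (d), the quantity to be transformed is $i\hbar\,\tr\sigma^a(\nabla_a^{(1)}+\nabla_a^{(2)})S$. The $y$ derivatives in Eq.~(\ref{endpoint}) cancel in this sum at order $y^0$. What remains is $i\hbar\nabla_a\tr(\sigma^a\hat S)$, taken at fixed components of $y$, plus terms with at least one factor of $y$ on the left. These terms become total $q$ derivatives of order $\hbar$ or higher.

\section{Explicit form in flat spacetime}
\label{AppB}

Take $u=(1,{\bf 0})$ and $W=(J^0+\chi\boldsymbol\sigma\cdot{\bf J})/2$. In flat spacetime the next corrections to Eq.~(\ref{first}) are obtained from the replacements \cite{VGE,GLWW}
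\be
q_a\to q_a+\hbar^2\pi_a\ ,\quad\pi_a=-\frac e{12}\pa_cF_{ab}\,\pa_q^b\pa_q^c\ ,\qquad
\Delta_a\to\Delta_a+\frac{e\hbar^2}{24}\pa_c\pa_dF_{ab}\,\pa_q^b\pa_q^c\pa_q^d\ .
\ee
Let ${\bf D}=\nabla_x+e{\bf B}\times\nabla_q$. The constraint $M_+W=0$ reads
\be
\label{flat}
q_0J^0-\bq\cdot{\bf J}=s^0\ ,\qquad q_0{\bf J}-\bq J^0={\bf s}\ ,
\ee
where, through second order,
\be
s^0=-\hbar^2\pi_aJ^a\ ,\qquad
{\bf s}=\frac{\chi\hbar}2({\bf D}+e{\bf E}\,\pa_{q_0})\times{\bf J}+\hbar^2(\boldsymbol\pi J^0-\pi^0{\bf J})\ .
\ee
Projecting along and across $\hq$ gives
\be
z(J^0+J_\parallel)=s^0+s_\parallel\ ,\qquad(q_0+p)(J_\parallel-J^0)=s_\parallel-s^0\ ,\qquad q_0{\bf J}_\perp={\bf s}_\perp\ .
\ee
With $\int dq_0\,J^0=N$, the flux ${\bf I}=\int dq_0\,{\bf J}$ and the kinetic equation are
\be
\label{Iflux}
{\bf I}=\hq N+\int dq_0\Big(\hq\,\frac{s_\parallel-s^0}{q_0+p}+\frac{{\bf s}_\perp}{q_0}\Big)\ ,
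\ee
\be
\label{flatkin}
(\pa_t+e\tilde{\bf E}\cdot\nabla_q)N+(\nabla_x+e\tilde{\bf B}\times\nabla_q)\cdot{\bf I}=0\ .
\ee
Here $\tilde{\bf E}={\bf E}-\frac{\hbar^2}{24}(\pa_i\pa_j{\bf E})\,\pa_{q^i}\pa_{q^j}+O(\hbar^4)$, and likewise for $\tilde{\bf B}$.

Let ${\bf F}=e({\bf E}+\hq\times{\bf B})$, and abbreviate $\delta=\delta(z)$. At first order $s^0=0$ and ${\bf s}=\frac{\chi\hbar}2[{\bf D}\times(\hq N)\,\delta+{\bf F}\times\hq\,N\delta']$. Solving Eq.~(\ref{flat}), we find ${\bf J}=\hq N\delta+\hbar({\bf a}\,\delta+{\bf b}\,\delta')$ with
\be
{\bf a}=e\big[\hq\,({\bf B}\cdot\bO)+{\bf E}\times\bO\big]N+{\bf D}\times(p\,\bO N)\ ,\qquad
{\bf b}=\frac{e\chi}{2p}({\bf B}+{\bf E}\times\hq)N\ .
\ee
Thus ${\bf I}=\hq N+\hbar{\bf a}$. Since $\nabla_x\cdot{\bf B}=0$, any vector satisfies ${\bf D}\cdot({\bf D}\times{\bf X})=e\,\pa_{q^i}({\bf X}\cdot\pa_i{\bf B})$. This turns the curl in ${\bf a}$ into the force $-\nabla_xE_q$, and Eq.~(\ref{flatkin}) becomes Eq.~(\ref{berry}).

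One more iteration gives the coefficients of $\hbar^2$ in the sources:
\be
s^0_{(2)}=-\pi_a(v^aN\delta)\ ,
\ee
\be
{\bf s}_{(2)}=\frac\chi2\big[({\bf D}\times{\bf a})\,\delta+({\bf D}\times{\bf b}+{\bf F}\times{\bf a})\,\delta'+({\bf F}\times{\bf b})\,\delta''\big]+\boldsymbol\pi(N\delta)-\pi^0(\hq N\delta)\ .
\ee
Together with Eqs.~(\ref{Iflux}) and (\ref{flatkin}), they give the second-order equation for arbitrary ${\bf E}(t,{\bf x})$ and ${\bf B}(t,{\bf x})$.

Without fields, Eq.~(\ref{flat}) is exact with $s^0=0$ and ${\bf s}=i\chi\bk\times{\bf J}$ for a Fourier mode. The second equation gives
\be
\label{freeJ}
{\bf J}=\frac{q_0^2\,\bq-(\bk\cdot\bq)\,\bk+i\chi q_0\,\bk\times\bq}{q_0(q_0^2-\bk^2)}\,J^0\ .
\ee
The first then requires $q_0^4-q_0^2(p^2+\bk^2)+(\bk\cdot\bq)^2=0$. Taking the root near $q_0=p$,
\be
J^0=N\,\delta(q_0-\bar\omega)\ ,\qquad\bar\omega=\tfrac12\big(|\bq+\bk|+|\bq-\bk|\big)\ .
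\ee
The kinetic equation sums to $\pa_tN+\bar\omega^{-1}\bq\cdot\nabla_xN=0$. Equivalently, $\hbar k_0=|\bq+\bk|-|\bq-\bk|$, which is the exact energy difference of the two interfering plane waves. On solutions, therefore, $\bk\cdot\bq=\kappa_0q_0$. Inserting this in Eq.~(\ref{freeJ}) and contracting $J^a$ with $u'$ gives Eq.~(\ref{freejump}).

\end{document}
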